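\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\ord}{{\cal O}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Br}{{\rm Br}}
\newcommand{\osc}{{\rm osc}\,}

\begin{document}

\title{Upper bounds on top quark FCNC decays in the littlest Higgs model with T-parity for general mirror quark masses and mixings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mirror quarks of the littlest Higgs model with T-parity (LHT) induce flavor-changing neutral-current (FCNC) top quark decays at one loop. The published rates refer to a few benchmark scenarios and disagree by many orders of magnitude. We obtain the $t\to qV$ amplitudes ($q=u,c$; $V=g,\gamma,Z$) in closed form at $\ord(v^2/f^2)$ and bound them for every mixing matrix and every mirror spectrum between the heavy photon mass and the cutoff. The left-over divergence of $t\to qZ$ corresponds to an allowed counterterm, and the coupling that removes it for down-type quarks increases it here by a factor $8/5$. We also prove an inequality that excludes simultaneous cancellations among the mirror quark boxes in $K$, $B_d$ and $B_s$ mixing. For $f\ge1$ TeV we find $\Br(t\to qg)<1.5\times10^{-9}$ and $\Br(t\to q\gamma)<1.3\times10^{-10}$. With the usual cutoff prescription, $\Br(t\to cZ)$ is below $3.1\times10^{-6}$ without flavor data and below $1.7\times10^{-7}$ with a conservative meson mixing constraint. The last bound is optimal within a factor $3.4$.
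\end{abstract}

\maketitle

\section{Introduction}

Little Higgs theories keep the Higgs boson light by making it a pseudo-Goldstone boson. Their simplest version, the littlest Higgs model \cite{lh}, agrees with electroweak data at a low symmetry breaking scale $f$ once T-parity is imposed \cite{tp}. In the resulting LHT model, direct searches at the LHC require $f>950$ GeV \cite{dercks}.

T-parity calls for three generations of mirror quarks. Their couplings to the Standard Model (SM) quarks violate flavor and depend on three masses, three angles and three phases \cite{hlp,mix,rules}. Top quark FCNC processes are a natural place to look for them, because the SM rates are negligible \cite{jaas}.

The literature on these processes is in conflict. Hou \cite{hou} reported $\Br(t\to cg)\sim10^{-2}$. Han, Wang and Yang \cite{hwy}, in the work closest to ours, found all branching ratios below $10^{-7}$ and concluded that neither the decays nor the productions are accessible at the LHC. A later study \cite{hlw} agreed with Ref.~\cite{hou} and obtained $\Br(t\to cgg)\sim10^{-3}$. These calculations are numerical. They use two fixed mixing matrices and two degenerate mirror generations, so they cannot exclude large rates elsewhere in the parameter space.

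The $Z$ vertex raises a second question. Its logarithmic divergence \cite{rules} cancels for external down-type quarks and charged leptons once an $\ord(v^2/f^2)$ coupling of the mirror fermions is included \cite{goto,aij,update}, and the leptonic amplitudes are now known for an on-shell $Z$ \cite{full}. The finite down-type function has also been applied to $c\to uZ$ \cite{pbr}. Yet Ref.~\cite{hwy} observed that the divergence survives in $t\to cZ$.

In this work we treat both questions analytically. We compute the amplitudes and explain the divergence. We then replace the benchmark estimates of Ref.~\cite{hwy} by upper bounds that hold for all nine mirror quark parameters, for $t\to u$ as well as $t\to c$. The idea of limiting top FCNC by down-sector data is well known \cite{fox}. The obstacle here is that the three mirror generations can cancel each other in a meson mixing amplitude, and we remove it by proving that this cannot happen in the $K$, $B_d$ and $B_s$ systems at once.

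Section II fixes the model and the notation. Section III presents the amplitudes and the bounds, and Sec.~IV concludes. The longer derivations are in the appendices.

\section{The littlest Higgs model with T-parity}

The model is an $SU(5)/SO(5)$ sigma model with field $\Sigma$, a gauged $[SU(2)\times U(1)]^2$ subgroup and cutoff $\Lambda=4\pi f$. At leading order the T-odd gauge bosons have masses $M_{W_H}=M_{Z_H}=gf$ and $M_{A_H}=g'f/\sqrt5$. Their Goldstone bosons are $\omega^\pm$, $\omega^0$ and $\eta$. For the mirror doublets $(u_H^i,d_H^i)$, with masses $m_1\le m_2\le m_3$, we define
\begin{equation}
z_i=\frac{m_i^2}{M_{W_H}^2},\qquad r=\frac{M_{A_H}^2}{M_{W_H}^2}=\frac{s_W^2}{5c_W^2},\qquad z_\Lambda=\frac{\Lambda^2}{M_{W_H}^2}=\frac{16\pi^2}{g^2}.
\end{equation}
We allow any spectrum with
\begin{equation}
r\le z_i\le z_\Lambda ,\label{range}
\end{equation}
which says that the mirror quarks are heavier than $A_H$ and lighter than the cutoff. As in Refs.~\cite{hwy,rules,goto}, the other members of the right-handed $SO(5)$ multiplets are decoupled. Versions of the model that retain them \cite{full,newlht} have further flavor parameters and are not covered by our bounds.

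A left-handed SM quark couples to a mirror quark and a boson $X=W_H,Z_H,A_H$ with strength $g_X=g/\sqrt2,\ g/2,\ g'/10$. Thus
\begin{equation}
\frac{g_X^2}{M_X^2}=\frac{N_X}{2f^2},\qquad N_X=1,\ \frac12,\ \frac1{10}.\label{N}
\end{equation}
These vertices carry the unitary matrix $V_{H_d}$ or $V_{H_u}=V_{H_d}V^\dagger$, where $V$ is the CKM matrix. For a real function $F$ we write
\begin{equation}
\av F_{ab}=\sum_i (V_H)^*_{ia}(V_H)_{ib}F(z_i),
\end{equation}
with $V_H=V_{H_u}$ for up-type indices and $V_H=V_{H_d}$ for down-type indices. It follows that
\begin{equation}
\av F_{qt}=\sum_{j,k=d,s,b}V_{qj}\av F_{jk}V^*_{tk}.\label{rot}
\end{equation}

Our sign convention is $D_\mu=\partial_\mu-ieQA_\mu-ig_Z\zeta Z_\mu-ig_sT^aG^a_\mu$, where $g_Z=g/c_W$ and $\zeta=T_3-Qs_W^2$. For the quark doublets, $\zeta_u=\frac12-\frac23s_W^2$ and $\zeta_d=-\frac12+\frac13s_W^2$. At $\ord(v^2/f^2)$ the charge $\zeta$ is shifted in three of the vertices that we need \cite{goto,full}:
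\begin{equation}
Z\bar u_{HR}u_{HR}:\ \zeta_u+\delta_v,\qquad Z\omega^+\omega^-:\ c_W^2+\delta_v,\qquad ZW_H^\pm\omega^\mp:\ c_W^2+2\delta_v,\label{shifts}
\end{equation}
with $\delta_v=-v^2/8f^2$.

\section{FCNC top quark processes in the LHT model}

All results below refer to the mirror quark contribution at one loop and at leading order in $v^2/f^2$, with $m_u=m_c=0$. In Appendix~\ref{amp} we show that the on-shell amplitudes are given by
\begin{eqnarray}
{\cal L}&=&-\frac{g_Zg^2v^2}{512\pi^2f^2}\av\phi_{qt}\,\bar q\gamma^\mu P_Lt\,Z_\mu\nonumber\\
&&+\frac{m_t}{64\pi^2f^2}\,\bar q\sigma^{\mu\nu}P_R\Big[g_s\av{d_g}_{qt}T^aG^a_{\mu\nu}+e\av{d_\gamma}_{qt}F_{\mu\nu}+g_Z\av{d_Z}_{qt}Z_{\mu\nu}\Big]t+{\rm h.c.}\label{L}
\end{eqnarray}
The dipole functions are
\begin{eqnarray}
d_g(z)&=&\tfrac32\hat E(z)+\tfrac1{10}\hat E(z/r),\qquad d_\gamma(z)=-\hat B(z)+\tfrac1{15}\hat E(z/r),\nonumber\\
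d_Z(z)&=&-\tfrac14\hat E(z)-c_W^2\hat B(z)+\tfrac1{10}\zeta_u\hat E(z/r),\label{dip}
\end{eqnarray}
where
\begin{equation}
\hat E(z)=\frac32\int_0^\infty\frac{x\,dx}{(1+x)^4}\frac{z}{x+z},\qquad
\hat B(z)=\frac32\int_0^\infty\frac{x^2\,dx}{(1+x)^4}\frac{z}{x+z}.\label{hat}
\end{equation}
The vector coupling is determined by
\begin{eqnarray}
\phi(z)&=&\frac85z\Big(\ln\frac{z_\Lambda}{z}-\frac12+C\Big)+16C_0(z)+4D_0(z)+\frac92zh(z)+\frac3{10}zh(z/r)\nonumber\\
&&+\Big(\frac1{c_W^2}-\frac83\Big)E_0(z)-\frac{2\zeta_u}{5c_W^2}E_0(z/r).\label{phi}
\end{eqnarray}
Here $C_0$, $D_0$ and $E_0$ are the Inami--Lim functions listed in Eq.~(\ref{IL}), and
\begin{equation}
h(z)=\frac1{z-1}-\frac{\ln z}{(z-1)^2}=\int_0^\infty\frac{x\,dx}{(1+x)(x+z)^2}.
\end{equation}
The constant $C$ is the $\overline{\rm MS}$ counterterm at $\mu=\Lambda$. The prescription of Refs.~\cite{rules,hwy} is $C=0$. We adopt it for now and restore $C$ below.

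The coefficient $8/5$ of the logarithm has a simple origin. Each loop of a fermion and a Goldstone boson diverges in proportion to $N_X$ times the sum of the charge shifts of the two particles. For $d\to u_H\omega^-$ the sum is $\delta_v-\delta_v=0$, which is the cancellation found in Refs.~\cite{goto,aij}. For each of $u\to d_H\omega^+$, $u_H\omega^0$ and $u_H\eta$ the sum is $\delta_v$, so the loops add up to $1+\frac12+\frac1{10}$. The $u_{HR}$ coupling of Refs.~\cite{goto,aij} therefore raises the up-type coefficient from $1$ to $8/5$. Restoring the partner doublets of Ref.~\cite{full} would raise it to $23/5$ (Appendix~\ref{amp}).

The symmetries of the model allow the required counterterm. It is
\begin{equation}
\bar\Psi_2\gamma^\mu\, i(D_\mu\Sigma)\Sigma^\dagger\,\Psi_2+\mbox{T-parity image},
\end{equation}
where $\Psi_2=(0,0,0,-d_2,u_2)^T$ contains the left-handed doublet of the second $SU(2)$. The Higgs vacuum value changes $\Sigma$ only in rows and columns $2,3,5$. Hence the $(4,4)$ entry of $(D_\mu\Sigma)\Sigma^\dagger$ contains no $Z$ field, whereas the $(5,5)$ entry contains $g_ZZ_\mu\sin^2(v/\sqrt2f)$. Only the down-type coupling is protected, much as in the custodial protection of $Zb\bar b$ \cite{acdp}. In particular, the finite down-type function cannot be carried over to up-type quarks.

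We evaluate the bounds with $m_t=172.5$ GeV, $m_Z=91.19$ GeV, $m_W=80.37$ GeV, $v=246.22$ GeV, $g^2=0.426$, $s_W^2=0.231$, $\alpha=1/128$ and $\alpha_s=0.108$. Then $r=0.0601$ and $z_\Lambda=370.7$. Branching ratios are normalized to the tree-level width $\Gamma(t\to bW)=1.48$ GeV, and $\hat f=f/{\rm TeV}$. We consider two cases.

\medskip\noindent{\bf (I) No flavor data are imposed.}
Let $\osc F$ be the difference between the largest and smallest values of $F$ on the range (\ref{range}). By unitarity,
\begin{equation}
|\av F_{ut}|^2+|\av F_{ct}|^2=\av{F^2}_{tt}-\av F_{tt}^2\le\tfrac14(\osc F)^2,\label{var}
\end{equation}
since the middle expression is the variance of $F(z_i)$ with probabilities $|(V_{H_u})_{it}|^2$. By Eq.~(\ref{hat}), $\hat E$ increases from $0$ to $\frac14$ and $\hat B$ from $0$ to $\frac12$ as $z$ runs from $0$ to $\infty$. Splitting each function in Eq.~(\ref{dip}) into its increasing and decreasing parts gives
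\begin{equation}
\osc d_g\le\tfrac25,\qquad\osc d_\gamma\le\tfrac12,\qquad\osc d_Z\le\tfrac1{16}+\tfrac12c_W^2=0.447 .
\end{equation}
The widths that follow from Eq.~(\ref{L}) are
\begin{equation}
\Gamma(t\to qg)=\frac43\,\frac{\alpha_sm_t^5|\av{d_g}_{qt}|^2}{4096\pi^4f^4},\qquad
\Gamma(t\to q\gamma)=\frac{\alpha m_t^5|\av{d_\gamma}_{qt}|^2}{4096\pi^4f^4}.
\end{equation}
Therefore
\begin{equation}
\sum_q\Br(t\to qg)<\frac{1.5\times10^{-9}}{\hat f^4},\qquad
\sum_q\Br(t\to q\gamma)<\frac{1.3\times10^{-10}}{\hat f^4}.\label{bg}
\end{equation}
These bounds depend neither on the cutoff nor on Eq.~(\ref{range}). The first is approached for maximal mixing and widely separated masses.

For $t\to qgg$ we require each pair of final partons to have squared invariant mass at least $ym_t^2$. Appendix~\ref{three} shows that
\begin{equation}
\Gamma(t\to qgg)\le\frac{13\alpha_s}{\pi}\ln^2y\;\Gamma(t\to qg).\label{gg}
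\end{equation}
We take $y=10^{-3}$. This includes all events with energies above 15 GeV and opening angles above $0.4$ in the top rest frame.

For $t\to qZ$, put $x_Z=m_Z^2/m_t^2$. A coupling $a\,\bar q\gamma^\mu P_LtZ_\mu$ alone gives the width $|a|^2m_t^3(1-x_Z)^2(1+2x_Z)/32\pi m_Z^2$. A coupling $b\,\bar q\sigma^{\mu\nu}P_RtZ_{\mu\nu}$ alone gives $|b|^2m_t^3(1-x_Z)^2(2+x_Z)/8\pi$. The square root of a width is a norm of the amplitude, so
\begin{equation}
\sqrt{\Br(t\to qZ)}\le\frac{6.94\times10^{-6}}{\hat f^2}\Big(|\av\phi_{qt}|+11.9\,|\av{d_Z}_{qt}|\Big).\label{norm}
\end{equation}
The second term in the bracket is below $2.7$. Appendix~\ref{slope} proves that $\osc\phi<494$, and Eq.~(\ref{var}) then yields
\begin{equation}
\sum_q\Br(t\to qZ)<\frac{3.1\times10^{-6}}{\hat f^4}.\label{bz}
\end{equation}

\medskip\noindent{\bf (II) Meson mixing is imposed.}
The mirror quark boxes add $(v^2/4f^2)M_{jk}$ to the SM factor $(V^*_{tj}V_{tk})^2S_0(x_t)$ in the $\Delta F=2$ Hamiltonian \cite{hlp,mix}. The amplitude $M_{jk}$ is given in Eq.~(\ref{M}). It is a quadratic form in complex mixing parameters and can vanish even when the mixing is large, so a single $M_{jk}$ gives no bound. The sum
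\begin{equation}
S=|M_{ds}|+|M_{db}|+|M_{sb}|
\end{equation}
does give one. In Appendix~\ref{box} we prove that
\begin{equation}
|\av\phi_{jk}|\le93\sqrt{S+4\times10^{-5}}+0.15\qquad(j\ne k)\label{off}
\end{equation}
for every unitary $V_{H_d}$ and every spectrum in the range (\ref{range}).

As experimental input we assume only that
\begin{equation}
\frac{v^2}{4f^2}\,S\le1.36\times10^{-3}.\label{input}
\end{equation}
In these units the SM amplitudes for $B_s$ and $B_d$ are $3.9\times10^{-3}$ and $1.7\times10^{-4}$, and the measured $\Delta m_K$ corresponds to $4.5\times10^{-5}$. Equation (\ref{input}) thus lets the mirror boxes reach, at the same time, 25\% of the SM in $B_s$, 100\% in $B_d$ and four times $\Delta m_K$. The fitted new physics fractions are $0.048\pm0.048$ for $B_s$ and $0.075^{+0.153}_{-0.064}$ for $B_d$ \cite{charles}, so there is room for a partial cancellation against loops of the T-even top partner. Any other limit on $S$ can be inserted directly in Eq.~(\ref{off}).

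For $\hat f\ge0.5$, Eqs.~(\ref{off}) and (\ref{input}) give $|\av\phi_{jk}|\le27.9\hat f+0.15$. In the diagonal terms of Eq.~(\ref{rot}) we may subtract the midpoint of the range of $\phi$, because $\sum_jV_{qj}V_{tj}^*=0$. Hence
\begin{equation}
|\av\phi_{qt}|\le247\sum_j|V_{qj}V_{tj}|+(27.9\hat f+0.15)\sum_{j\ne k}|V_{qj}V_{tk}|.
\end{equation}
With the central CKM values \cite{pdg}, the two sums are below $0.084$ and $1.22$ for $q=c$, and below $0.022$ and $1.25$ for $q=u$. Inserting them in Eq.~(\ref{norm}) gives our main bounds,
\begin{eqnarray}
\Br(t\to cZ)&\le&4.82\times10^{-11}\,(23.7+34.1\hat f)^2/\hat f^4,\nonumber\\
\Br(t\to uZ)&\le&4.82\times10^{-11}\,(8.4+34.9\hat f)^2/\hat f^4.\label{main}
\end{eqnarray}
All the bounds decrease with $f$. Table~\ref{tab} collects their values.

\begin{table}[htb]
\caption{Upper bounds on the branching ratios for all mixing matrices and all spectra in the range (\ref{range}). Rows with $q$ are summed over $u$ and $c$. The $Z$ rows are for $C=0$.}\label{tab}
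\begin{ruledtabular}
\begin{tabular}{lcccc}
decay & case & $f=0.5$ TeV & $f=1$ TeV & $f=2$ TeV\\ \hline
$t\to q\gamma$ & I & $2.1\times10^{-9}$ & $1.3\times10^{-10}$ & $8.2\times10^{-12}$\\
$t\to qg$ & I & $2.4\times10^{-8}$ & $1.5\times10^{-9}$ & $9.4\times10^{-11}$\\
$t\to qgg$ & I & $5.2\times10^{-7}$ & $3.2\times10^{-8}$ & $2.0\times10^{-9}$\\
$t\to qZ$ & I & $5.0\times10^{-5}$ & $3.1\times10^{-6}$ & $2.0\times10^{-7}$\\
$t\to cZ$ & II & $1.3\times10^{-6}$ & $1.7\times10^{-7}$ & $2.6\times10^{-8}$\\
$t\to uZ$ & II & $5.2\times10^{-7}$ & $9.1\times10^{-8}$ & $1.9\times10^{-8}$
\end{tabular}
\end{ruledtabular}
\end{table}

The $t\to cZ$ bound is close to optimal under our assumptions. Take $f=1$ TeV, $z_1=z_2=1$ and $z_3=200$. Let $V_{H_d}$ be a rotation in the $s$--$b$ plane with sine $0.039$, with its phase chosen to add to $V_{cb}$. Then $M_{ds}=M_{db}=0$, and Eq.~(\ref{upper}) gives $|M_{sb}|<58\times0.039^2$, so Eq.~(\ref{input}) holds. The mixing factor $|(V_{H_u})_{3c}(V_{H_u})_{3t}|$ exceeds $0.079$, and integrating the lower bound in Eq.~(\ref{der}) gives $\phi(200)-\phi(1)>422$. The reverse triangle inequality then yields $\Br(t\to cZ)>5\times10^{-8}$, within a factor $3.4$ of the entry in the table.

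The $Z$ rates depend on the ultraviolet completion through $C$. For $C\ne0$ the bounds (\ref{bz}) and (\ref{main}) remain valid after multiplication by $(1+1.2|C|)^2$ (Appendix~\ref{box}). For $f\ge1$ TeV in case II, reaching $\Br(t\to cZ)=10^{-5}$ would need $|C|>5$. Operators at the cutoff whose flavor structure is unrelated to the mirror masses lie outside this analysis, as do higher loops, which become important as $m_3$ approaches $\Lambda$.

We turn to the productions. At leading order the partonic cross section for $qg\to t$ is $\pi^2\Gamma(t\to qg)\,\delta(\hat s-m_t^2)/m_t$, so Eq.~(\ref{bg}) bounds it for any parton distributions. The ATLAS limits on this process correspond to $\Br(t\to ug)<6.1\times10^{-5}$ and $\Br(t\to cg)<3.7\times10^{-4}$ \cite{atlasg}. The LHT cross sections are smaller than these limits by a factor of at least $4\times10^4\hat f^4$. Well below the T-odd thresholds, the amplitudes for $gg\to t\bar q$ and $qg\to tg,\ t\gamma,\ tZ$ are linear in the four coefficients bounded above. We have not evaluated their hadronic cross sections.

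Finally we compare with other work. The LHC limits on left-handed couplings are $\Br(t\to uZ)<6.2\times10^{-5}$ and $\Br(t\to cZ)<1.3\times10^{-4}$ \cite{atlasz}. For $f>950$ GeV they exceed Eq.~(\ref{main}) by factors of more than 500. The rates reported for $t\to cg$ in Ref.~\cite{hou} and for $t\to cgg$ in Ref.~\cite{hlw} exceed our bounds by more than five and three orders of magnitude, even at $f=500$ GeV. Our results support the small rates of Ref.~\cite{hwy} and show that they do not depend on its choice of scenarios.

\section{Conclusions}

We derived the mirror quark contributions to $t\to qg$, $q\gamma$ and $qZ$ in closed form at $\ord(v^2/f^2)$. The divergence of the $Z$ vertex renormalizes an allowed operator that affects the $Z$ couplings of up-type quarks only. We bounded these decays, together with $t\to qgg$ and $qg\to t$, over the full range of mirror masses, angles and phases, including points with tuned cancellations in meson mixing. With the usual cutoff prescription and the constraint (\ref{input}), all four branching ratios are below $2\times10^{-7}$ for every $f>950$ GeV. An LHC signal in these channels could therefore not be explained by the one-loop mirror quark contribution.

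\appendix

\section{The amplitudes of $t\to qV$}\label{amp}

We use the 't Hooft--Feynman gauge and the Feynman rules of Refs.~\cite{rules,goto,full}, and count external momenta and $m_t$ as $\ord(v)$. Terms independent of the mirror masses cancel by unitarity. The scalar triplet does not contribute at this order, since its couplings to a mirror quark and $q_L$, and its $Z$ vertices with the other T-odd bosons, are already $\ord(v^2/f^2)$.

The dimension-four part of the loops changes the kinetic matrix of the doublets and the direction of the one doublet that couples to the top sector. After canonical normalization $u_L$ and $c_L$ are orthogonal to that direction. Mixing with the T-even top partner therefore gives no FCNC. Two kinds of terms remain.

\medskip\noindent{\it 1. Leading-order vertices with two powers of momentum or $m_t$.}
The right-handed $Z$ couplings of the external quarks drop out. This is clear for emission from the massless left-handed $q$ line. For emission from the top line, the self-energy acts on $\bar u_q$ as a multiple of $m_tP_R$, and
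$\bar u_qP_R(\gamma\cdot p_q+m_t)\gamma^\mu P_R=0$.
The $Z$ thus behaves as a photon with charges $\zeta$, and the diagrams are those of the SM photon penguin.

They are linear in the charges $Q_F$ and $Q_B$ of the internal fermion and boson. They are therefore fixed by the two known cases \cite{il}, the gluon penguin with $(Q_F,Q_B)=(1,0)$ and the photon penguin with $(\frac23,-1)$. For a gauge field $A$ with coupling $\tilde g$ and momentum $k$, the loop with boson $X$ gives
\begin{equation}
\frac{\tilde gN_X}{64\pi^2f^2}\Big[2k^2\big(Q_FE_0+Q_BB\big)\,\bar q\gamma^\mu P_Lt\,A_\mu+m_t\big(Q_F\hat E-Q_B\hat B\big)\,\bar q\sigma^{\mu\nu}P_Rt\,A_{\mu\nu}\Big].\label{gen}
\end{equation}
The argument of each function is $m_i^2/M_X^2$. We have set $B=\frac23E_0-D_0$, $\hat E=E_0'$ and $\hat B=D_0'-\frac23E_0'$, where
\begin{eqnarray}
C_0&=&\frac z8\Big[\frac{z-6}{z-1}+\frac{3z+2}{(z-1)^2}\ln z\Big],\nonumber\\
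D_0&=&-\frac49\ln z+\frac{25z^2-19z^3}{36(z-1)^3}+\frac{z^2(5z^2-2z-6)}{18(z-1)^4}\ln z,\nonumber\\
E_0&=&-\frac23\ln z+\frac{z(18-11z-z^2)}{12(1-z)^3}+\frac{z^2(15-16z+4z^2)}{6(1-z)^4}\ln z,\nonumber\\
D_0'&=&\frac{z(7-5z-8z^2)}{12(1-z)^3}+\frac{z^2(2-3z)}{2(1-z)^4}\ln z,\nonumber\\
E_0'&=&\frac{z(2+5z-z^2)}{4(1-z)^3}+\frac{3z^2}{2(1-z)^4}\ln z.\label{IL}
\end{eqnarray}
The primes on $D_0'$ and $E_0'$ are part of the names. Performing the integrals in Eq.~(\ref{hat}) reproduces $\hat E$ and $\hat B$.

The intermediate states are $d_HW_H^+$, $u_HZ_H$ and $u_HA_H$. Summing Eq.~(\ref{gen}) over them, with $\zeta_d+\frac12\zeta_u=-\frac14$, gives Eq.~(\ref{dip}). We measure the coefficient of $g_Z\bar q\gamma^\mu P_LtZ_\mu$ in units of $U=\delta_vg^2/64\pi^2$. At $k^2=m_Z^2=g^2v^2/4c_W^2$ the first term of Eq.~(\ref{gen}) contributes
\begin{equation}
\phi_1=-4B(z)+\frac{E_0(z)}{c_W^2}-\frac{2\zeta_u}{5c_W^2}E_0(z/r).
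\end{equation}

\medskip\noindent{\it 2. One $\ord(v^2/f^2)$ correction, with momenta and $m_t$ set to zero.}
If the $Z$ coupled exactly to the charges $\zeta$, vertex and self-energy diagrams would cancel as they do for the photon. Only the shifts (\ref{shifts}) survive. The shift of $u_{HR}$, in the loop with $X$ and its Goldstone boson, gives
\begin{equation}
-i\delta_vg_X^2m^2(2-d)\int\frac{d^d\ell}{(2\pi)^d}\,\frac{1-\ell^2/(dM_X^2)}{(\ell^2-m^2)^2(\ell^2-M_X^2)}=UN_X\,zR_X,
\end{equation}
where $d=4-2\epsilon$ and
\begin{equation}
R_X=\frac1\epsilon-\gamma_E+\ln\frac{4\pi\mu^2}{m^2}-\frac12+3h(m^2/M_X^2).
\end{equation}
For $X=W_H$ this agrees with Eq.~(22) of Ref.~\cite{goto}.

To obtain the bosonic shifts, consider first an external down-type quark. In the SM the vertices of the $Z$ with $t_R$, with two charged Goldstone bosons, and with a $W$ and a Goldstone boson are shifted by $-\frac12$, $-\frac12$ and $-1$. They generate the $Z$ penguin $g^2C_0/8\pi^2$ \cite{il}. The shifts (\ref{shifts}) are $-2\delta_v$ times these. The down-type result is thus $-16UC_0$, as found in Ref.~\cite{aij}, and its bosonic part is $-U(16C_0+zR_{W_H})$.

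For an external up-type quark the boson has the opposite charge, so this part changes sign. The $u_{HR}$ shift now enters the two neutral loops. Hence
\begin{equation}
\phi_2=16C_0(z)+z\Big(R_{W_H}+\frac12R_{Z_H}+\frac1{10}R_{A_H}\Big).
\end{equation}
After subtraction at $\mu=\Lambda$, the sum $\phi_1+\phi_2$ is Eq.~(\ref{phi}). As a check, the gauge-dependent functions $C_0$ and $D_0$ come from different steps and combine into the gauge-independent $C_0+\frac14D_0$.

If the partner doublets $(\tilde x,\tilde u)$ are kept, Tables 2, 3 and 6 of Ref.~\cite{full} give two more intermediate states with the scalar triplet $\Phi$. The state $\tilde x\Phi^-$ has weight $1$ and shifts $0+\delta_v$. The state of $\tilde u$ and the complex neutral scalar has weight $2$ and shifts $-\delta_v+2\delta_v$. The partner mixing matrix drops out of the pole by unitarity, so $8/5$ becomes $8/5+3$.

At dimension six, the equations of motion reduce all operators with one quark line and gauge bosons to the gauge-invariant completions of the vector and dipole couplings, plus four-fermion and Higgs Yukawa operators \cite{minimal}. The last two types do not enter $t\to qgg$ or the production processes of Sec.~III. These amplitudes, box diagrams included, therefore follow from Eq.~(\ref{L}) with the full gluon field strength.

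\section{Bounds on the function $\phi$}\label{slope}

Set $C=0$ and $z_*=e^{-1/4}z_\Lambda=288.7$. Each of the functions $8C_0-z$, $zh$, $B$ and $E_0$ has a derivative of the form $\int_0^\infty\sigma(x)(x+z)^{-2}dx$. Direct integration shows that the respective densities are
\begin{equation}
\frac{x(3x-2)}{(1+x)^2},\qquad\frac{x}{(1+x)^2},\qquad\frac{x^2(x^2+10x+12)}{6(1+x)^4},\qquad-\lambda(x),
\end{equation}
where $\lambda(x)=(4+16x+9x^2)/[6(1+x)^4]$ decreases from $\frac23$ to $0$. Therefore
\begin{equation}
\frac{d\phi}{dz}=\frac85\ln\frac{z_*}z+\int_0^\infty\frac{\sigma_\phi(x)\,dx}{(x+z)^2},
\end{equation}
with
\begin{equation}
\sigma_\phi=\frac{\frac{16}3x^4+\frac{35}6x^3-x^2+\frac12x}{(1+x)^4}+\frac{3xr^2}{10(x+r)^2}-\frac{\lambda(x)-\frac25\zeta_u\lambda(x/r)}{c_W^2}.
\end{equation}
The first two terms are nonnegative. The last, with its sign, lies between $-2/(3c_W^2)>-0.87$ and $0$. The first term falls short of $\frac{16}3x/(1+x)$ by
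\begin{equation}
\frac{\frac{61}6x^3+17x^2+\frac{29}6x}{(1+x)^4}\ge\frac{29x}{6(1+x)^2},
\end{equation}
which exceeds the second term because $r<1$. Thus $-0.87\le\sigma_\phi\le\frac{16}3x/(1+x)$, and
\begin{equation}
\frac85\ln\frac{z_*}z-\frac{0.87}z\le\frac{d\phi}{dz}\le\frac85\ln\frac{z_*}z+\frac{16}3h(z).\label{der}
\end{equation}

The left side is concave in $\ln z$. Its values at $z=r$, $1$ and $z_\Lambda$ show that $d\phi/dz>-1$ on $[r,1]$ and $d\phi/dz>-0.41$ on $[1,z_\Lambda]$. So $\phi$ decreases by less than $z_\Lambda$ over any subinterval. By the right side it increases by at most
\begin{equation}
\frac85\int_0^{z_*}\ln\frac{z_*}z\,dz+\frac{16}3\int_0^{z_\Lambda}h\,dz=\frac85z_*+\frac{16}3\,\frac{z_\Lambda\ln z_\Lambda}{z_\Lambda-1}<494 .
\end{equation}
This proves $\osc\phi<494$.

We also need a majorant of the slope. Let $x_*=ez_*<785$ and
\begin{equation}
\rho(x)=\frac85\,\Theta(x_*-x)+\frac{16}{3(1+x)} .
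\end{equation}
Then, on the range (\ref{range}),
\begin{equation}
\Big|\frac{d\phi}{dz}\Big|\le\int_0^\infty\frac{\rho(x)\,x\,dx}{(x+z)^2}=\frac85\Big[\ln\Big(1+\frac{x_*}z\Big)-\frac{x_*}{x_*+z}\Big]+\frac{16}3h(z).\label{maj}
\end{equation}
Indeed, the bracket exceeds $\ln(z_*/z)$, which covers positive slopes. The integral decreases with $z$, exceeds $9$ at $z=1$ and exceeds $0.73$ at $z=z_\Lambda$, which covers negative slopes.

\section{The meson mixing inequality}\label{box}

Fix $j\ne k$ in $\{d,s,b\}$, and put $\xi_i=(V_{H_d})^*_{ij}(V_{H_d})_{ik}$ and $n_i=z_i/(x+z_i)$. Using $\sum_i\xi_i=0$, the box amplitude $\sum_{i,i'}\xi_i\xi_{i'}F_H(z_i,z_{i'})$ of Refs.~\cite{hlp,mix} can be written as an integral over the squared Euclidean loop momentum,
\begin{eqnarray}
M_{jk}&=&\int_0^\infty w(x)\Big(\sum_i\xi_in_i\Big)^2dx,\nonumber\\
w(x)&=&\frac{1+2x+x^2/4}{(1+x)^2}-3\Big[\frac1{2(1+x)}+\frac r{10(r+x)}\Big]^2.\label{M}
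\end{eqnarray}
The first term of $w$ is the $W_HW_H$ box. The square contains the $Z_HZ_H$, $Z_HA_H$ and $A_HA_H$ boxes. Positivity of box functions was used in Ref.~\cite{cmfv} for models with minimal flavor violation. Here the $\xi_i$ have arbitrary phases, and a further argument is needed.

Since $n_1\le n_2\le n_3$, the sum $\sum_i\xi_in_i=\xi_3(n_3-n_2)-\xi_1(n_2-n_1)$ is bounded in modulus by
\begin{equation}
G_{jk}(x)=|\xi_3|(n_3-n_2)+|\xi_1|(n_2-n_1)\le\frac{x}{2(x+r)}.\label{G}
\end{equation}
The last step uses $|\xi_i|\le\frac12$ and $z_1\ge r$. We claim that for any bounded weight $W\ge0$, with $M^W_{jk}$ defined by replacing $w$ by $W$,
\begin{equation}
H_{jk}\equiv\int_0^\infty W\,G_{jk}^2\,dx\le|M^W_{ds}|+|M^W_{db}|+|M^W_{sb}|.\label{key}
\end{equation}
The left side is the size that the amplitude would have if all its terms added coherently.

To prove this, let $A_3$, $A_1$ and $A_\times$ be the integrals of $W$ against $(n_3-n_2)^2$, $(n_2-n_1)^2$ and $(n_3-n_2)(n_2-n_1)$. They are the same for the three mesons and satisfy $0\le A_\times\le A\equiv\sqrt{A_1A_3}$. Write $-\xi_3\xi_1^*=pe^{i\theta}$ with $p\ge0$, and set $R_{jk}=p\cos\theta$. Then
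\begin{eqnarray}
|M^W_{jk}|&=&\big|A_3|\xi_3|^2e^{i\theta}+2A_\times p+A_1|\xi_1|^2e^{-i\theta}\big|,\nonumber\\
H_{jk}&=&A_3|\xi_3|^2+2A_\times p+A_1|\xi_1|^2 .
\end{eqnarray}

First, for $\cos\theta\ge0$ the real part gives
\begin{equation}
|M^W_{jk}|\ge2(A+A_\times)R_{jk},\label{s1}
\end{equation}
and for $\cos\theta<0$ this is trivial.

Second, suppose $A_3|\xi_3|^2\ge A_1|\xi_1|^2$, the other case being symmetric. Then $A_1|\xi_1|^2\le Ap$. Multiplying by $e^{-i\theta}$ before taking the real part, we get
\begin{equation}
H_{jk}-|M^W_{jk}|\le2A_\times p(1-\cos\theta)+Ap(1-\cos2\theta)\le4(A+A_\times)(p-R_{jk}).\label{s2}
\end{equation}

Third, the numbers $\nu_j=(V_{H_d})^*_{3j}(V_{H_d})_{1j}$ sum to zero by unitarity, and $\xi_3\xi_1^*=\nu_j\nu_k^*$. If $l$ is the remaining flavor, it follows that $|\nu_j|^2=R_{jk}+R_{jl}$ and $|\nu_k|^2=R_{jk}+R_{kl}$. Hence
\begin{equation}
p-R_{jk}\le\tfrac12\big(|\nu_j|^2+|\nu_k|^2\big)-R_{jk}=\tfrac12(R_{jl}+R_{kl}).\label{s3}
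\end{equation}
Inserting Eq.~(\ref{s3}) in Eq.~(\ref{s2}) and applying Eq.~(\ref{s1}) to the pairs $jl$ and $kl$ proves Eq.~(\ref{key}).

The physical weight is slightly negative near $x=0$. With $\tau=r(1+x)/(r+x)$, which decreases from $1$, it reads
\begin{equation}
w=\frac14+\frac32\,\frac{x-\tau/5-\tau^2/50}{(1+x)^2}.\label{w}
\end{equation}
The numerator increases with $x$. It equals $-0.22$ at $x=0$, exceeds $-\frac16$ at $x=0.015$, and is positive at $x=0.1$. So $w\ge-0.08$ everywhere, $w\ge0$ for $x\ge0.015$, and $w\ge\frac14$ for $x\ge0.1$. We choose $W=\max(w,0)$. By Eq.~(\ref{G}), $|M^W_{jk}-M_{jk}|\le0.08\times0.015\times0.1^2$, and Eq.~(\ref{key}) gives
\begin{equation}
\int_{0.1}^\infty G_{jk}^2\,dx\le4\,(S+4\times10^{-5}).\label{G2}
\end{equation}

Integrating Eq.~(\ref{maj}) over $[z_1,z_2]$ and $[z_2,z_3]$ yields
\begin{equation}
|\av\phi_{jk}|\le|\xi_3|\,|\phi(z_3)-\phi(z_2)|+|\xi_1|\,|\phi(z_2)-\phi(z_1)|\le\int_0^\infty\rho\,G_{jk}\,dx .
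\end{equation}
By Eq.~(\ref{G}) and $\rho<7$, the region $x<0.1$ contributes less than $0.15$. For $x>0.1$ we use the Cauchy--Schwarz inequality with Eq.~(\ref{G2}) and
\begin{equation}
4\int_0^\infty\rho^2dx=4\Big[\frac{64}{25}x_*+\frac{256}{15}\ln(1+x_*)+\frac{256}9\Big]<93^2 .
\end{equation}
This proves Eq.~(\ref{off}).

The counterterm adds $\frac85Cz$ to $\phi$ and so raises $\osc\phi$ by less than $594|C|$. Its slope is majorized as in Eq.~(\ref{maj}) by $\rho_C=\frac{24}5|C|z_\Lambda x/(x+z_\Lambda)^2$, with equality at $z=z_\Lambda$. This density has $4\int\rho_C^2dx<(107C)^2$, and $\rho_C<0.002|C|$ for $x<0.1$. Repeating the estimates of Sec.~III increases each bound on $\sqrt{\Br}$ by a fraction less than $1.2|C|$.

For the example of Sec.~III, Eq.~(\ref{w}) gives $|w|\le\frac14+\frac32(1+x)^{-1}$. When $z_1=z_2$ this implies
\begin{equation}
|M_{jk}|\le|\xi_3|^2\Big(\frac{z_3}4+\frac32\,\frac{z_3\ln z_3}{z_3-1}\Big).\label{upper}
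\end{equation}

\section{The decay $t\to qgg$}\label{three}

Let $p$, $k_1$ and $k_2$ be the final momenta, with $K=k_1+k_2$ and $m_t=1$. The invariants $s_1=2p\cdot k_1$, $s_2=2p\cdot k_2$ and $s_3=2k_1\cdot k_2$ sum to one. We use angle spinors for the chirality selected by the dipole. Up to a constant, the two-body amplitude is then $T^a\av{p1}\av{1t}$, and only negative-helicity gluons couple to the dipole. Summed over the top spin, the squares of $\av{1t}$, $\av{2t}$ and $[p|K|t\rangle$ are $s_1+s_3$, $s_2+s_3$ and $s_1+s_2$, all at most one. We list the three-body terms up to phases and in units of $\sqrt2g_s$, and write $\Delta=\sqrt{s_1s_2s_3}$.

For helicities $(-,-)$, take $p$ as the reference momentum of both gluons. The contact diagram vanishes. The coefficient of $T^{a_1}T^{a_2}$ receives
\begin{equation}
\frac{\av{12}\av{2t}}{[p1]},\qquad\frac{\av{p1}\av{12}[p|K|t\rangle}{[2p]\,(s_2+s_3)},\qquad\frac{(s_1+s_2)\,[p|K|t\rangle}{[p1][12][2p]}
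\end{equation}
from emission off the light quark, emission off the top quark and the three-gluon vertex. Their norms are at most $s_3/\Delta$, $s_1/\Delta$ and $(s_1+s_2)/\Delta$. Together with the other color ordering, the norms add up to at most $3/\Delta$.

For $(-,+)$, take each gluon momentum as the reference of the other. The contact and three-gluon diagrams vanish, leaving
\begin{equation}
\frac{\av{p1}^2\av{1t}}{\av{12}\av{p2}}\,T^{a_2}T^{a_1},\qquad\frac{\av{p1}^2[p2]\av{1t}}{\av{12}\,(s_2+s_3)}\,T^{a_1}T^{a_2}.
\end{equation}
Each coefficient has norm at most $s_1/\Delta$. The case $(+,-)$ is symmetric. The $(+,+)$ amplitude vanishes, because such gluons generate a field of the duality to which the dipole does not couple.

By the triangle inequality, the squared amplitude divided by the two-body one is at most
\begin{equation}
2g_s^2C_F\,\frac{9+4s_1^2+4s_2^2}{\Delta^2}\le26\,g_s^2C_F\Big(\frac1{s_1s_2}+\frac1{s_1s_3}+\frac1{s_2s_3}\Big),
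\end{equation}
with $C_F=\frac43$. The ratio of the phase spaces, including the factor for identical gluons, is $ds_1ds_2/32\pi^2$. Over the region $s_i\ge y$ each of the three terms integrates to at most $\ln^2y$. This gives Eq.~(\ref{gg}).

\end{document}
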